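\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$ \medskip}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Exceptional surgeries on knots of wrapping number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{Mathematics subject classification: {\em Primary 57K30.}}
\footnotetext[2]{Keywords and phrases: Knots in solid tori, wrapping number,
exceptional Dehn surgery}

\begin{abstract}
Y.-Q. Wu conjectured that, with two exceptions, a hyperbolic knot of wrapping
number 2 in a solid torus has no small Seifert fibered surgery and at most one
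toroidal surgery. We show that both assertions are false, and we find all the
knots for which they fail. These form two infinite families, each consisting of
torus knots in the complement of a circle around two adjacent strands.
\end{abstract}

\section{Introduction}

The {\it wrapping number\/} of a knot $K$ in a solid torus $V$ is the least
number of points in which $K$ meets a meridian disk. We regard $V$ as the
exterior of a trivial knot $c$ in $S^3$, which fixes coordinates for the slopes
of $K$, and we write $V(r)$ for the result of $r$ surgery on $K$. Two knots in
$V$ are {\it equivalent\/} if some homeomorphism of $V$, possibly orientation
reversing, takes one to the other. Knots of wrapping number 2 arise as the limits
of families of knots in $S^3$ in which two strands are twisted more and more.

Let $K$ be hyperbolic with wrapping number 2. A non-meridional slope $r$ is {\it
exceptional\/} if $V(r)$ is not hyperbolic. By [Be, Ga, Sc], $V(r)$ is neither
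reducible nor a solid torus; see [Wu2, Section 1]. An exceptional surgery is
therefore toroidal or {\it small Seifert fibered}, that is, Seifert fibered over
a disk with two cone points. The Whitehead knot has five exceptional surgeries.
Wu [Wu2, Proposition 2.2] found three on the wrapped Montesinos knot
$K^1(-1/2,1/3)$, the limit of the $(-2,3,2j+1)$ pretzel knots. He conjectured
that every other $K$ has no small Seifert fibered surgery and at most one
toroidal surgery [Wu2, Conjecture 1.1]. He proved this for wrapped Montesinos
knots. He also proved it whenever the frontier of $N(D\cup K)$ is incompressible
away from $K$, where $D$ is a meridian disk meeting $K$ twice [Wu2, Theorem 3.8].
This includes all knots of winding number 0.

We settle the remaining case. For coprime integers $q>p\geq 3$, let $K(p,q)$ be
the closure of the $p$-braid $(\sigma_1\cdots\sigma_{p-1})^q$, considered as a
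knot in the exterior of a circle $c$ around the first two strands.

\begin{thm}
Let $K$ be a hyperbolic knot of wrapping number 2 in a solid torus, not
equivalent to the Whitehead knot.

(1) $K$ has a small Seifert fibered surgery if and only if it is equivalent to
$K(p,p+2)$ for some odd $p\geq 3$. The only such surgery on $K(p,p+2)$ has slope
$p(p+2)$, and its singular fibers have indices $p$ and $p+2$.

(2) $K$ has more than one exceptional surgery if and only if it is equivalent to
$K(3,3k+1)$ for some $k\geq 1$. For $k\geq 2$ the exceptional slopes of this knot
are $9k+2$ and $9k+3$, and both are toroidal. The knot $K(3,4)$ is equivalent to
$K(3,5)$ and to $K^1(-1/2,1/3)$, and its exceptional slopes are $10$, $11$ and
$12$.
\end{thm}

All the knots listed are hyperbolic, so each half of the conjecture has
infinitely many counterexamples. The Seifert fibered surgeries in (1) are not
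new: the circles $c$ are among the seiferters for $pq$ surgery on the $(p,q)$
torus knot studied by Deruelle, Miyazaki and Motegi [DMM]. The content of (1) is
that there are no others. For knots in $S^3$ we obtain the following.

\begin{cor}
Let $K\cup c$ be a hyperbolic link in $S^3$ such that $c$ bounds a disk meeting
$K$ twice, and let $K_j$ be obtained from $K$ by $j$ full twists along this disk.
If infinitely many $K_j$ have more than one exceptional surgery, then up to
mirror image and renumbering the $K_j$ are the twist knots, or the closures of
the $3$-braids $(\sigma_1\sigma_2)^{3k+1}\sigma_1^{2j}$ for a fixed $k\geq1$.
\end{cor}

In Section 2 we encode $K$ by a theta curve in $S^3$, made of a knot $L$ and an
arc $\tau$, and we construct the surgeries in the theorem. In the case left open
by Wu, $L$ is trivial and the exterior $X$ of the theta curve is a handlebody. In
Section 3 we cut a punctured torus or annulus along $D$ and show that every piece
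has index zero in the sense of [Wu1]. This leaves three types of exceptional
slopes. Each type forces the meridians of $L$ to be words of a particular shape
in the free group $\pi_1X$. We find these shapes in Section 4 and compare them in
Section 5.

We write $E(L)$ for the exterior of a knot $L$ in $S^3$, and $Y[C]$ for the
result of attaching 2-handles to a 3-manifold $Y$ along disjoint curves
$C\subset\bdd Y$. Results of [Wu2] are numbered as in its arXiv version.

\section{Theta curves and examples}

Suppose $K$ crosses a meridian disk $D$ of $V$ twice in the same direction. Put
$M=V-\Int N(K)$ and $P=D\cap M$. The pair of pants $P$ is incompressible, since
its boundary curves are nonzero in $H_1(M)$. Let $X$ be $M$ cut along $P$. Its
boundary consists of two copies $P_\pm$ of $P$, an annulus $U_0\subset\bdd V$,
and two annuli $U_1,U_2\subset\bdd N(K)$. Let $m_i$ be the core of $U_i$. The
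union $m_0\cup m_1\cup m_2$ separates $\bdd X$, so every closed curve crosses it
an even number of times. The frontier in Wu's theorem is the twice punctured
torus $\Sigma=\bdd X-\Int U_0$.

Let $\beta\subset D$ be an arc joining the two points of $K\cap D$. Replace the
two strands of $K$ in $D\times[-1,1]$ by $\beta_\pm=\beta\times\{\pm1\}$. This
gives a knot $L$. Join the midpoints of $\beta_\pm$ by a vertical arc $\tau$, and
put $\Theta=L\cup\tau$. Then $X$ is the exterior of the theta curve $\Theta$, the
curve $m_0$ is a meridian of $\tau$, and $m_1,m_2$ are meridians of the other two
edges. Any two of the $m_i$ form a basis of $H_1(X)$. The manifolds $X[m_i]$ are
the exteriors of the three cycles of $\Theta$; in particular $X[m_0]=E(L)$. The
pair $(\Theta,\tau)$ determines $K$ up to equivalence, because the gluing of
$P_+$ to $P_-$ is determined up to isotopy by the way it matches boundary
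components.

Choose spanning arcs $u_i$ of $U_i$, $i=1,2$, with endpoints on $\beta_\pm$. Then
$u_1\cup u_2$ closes up in $M$ to a longitude of $K$, and it closes up along
$\beta_\pm$ to a longitude of $L$. Twisting $u_i$ along $m_i$ changes the two
slopes by the same amount. Thus each integral slope $r$ of $K$ determines an
integral slope $n$ of $L$, with $r-n$ constant. We call $n$ the {\it framing\/}
of $r$.

\begin{lemma}
If $K$ is hyperbolic, then no disk in $X$ has boundary crossing two of the $m_i$
once each and missing the third.
\end{lemma}

\proof By [Ad] we may take $P$ to be totally geodesic. Such a disk is a proper
homotopy in $X$ from an essential arc of $P_+$ to one of $P_-$. Its lift to
$\mathbb H^3$ gives two disjoint geodesic planes with two ideal points in common,
which is impossible. \qed

\begin{lemma}
If $K$ is hyperbolic and $\Sigma$ is compressible in $X$, then $L$ is trivial,
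$X$ is a handlebody, and $m_0$ represents a basis element of $\pi_1X$.
\end{lemma}

\proof Let $E$ be a compressing disk. Its boundary is not parallel to $m_0$. If
$\bdd E$ is nonseparating, replace $E$ by the frontier of a neighborhood of the
union of $E$ and a curve in $\Sigma$ crossing $\bdd E$ once. So we may assume
that $\bdd E$ bounds a once punctured torus in $\Sigma$. Then $E$ cuts $X$ into
manifolds $X_1,X_2$ bounded by tori, with $m_0\subset\bdd X_2$. Both are solid
tori, since $X$ is irreducible and contains no incompressible torus. Now
$X_2[m_0]\subset S^3$ is bounded by a sphere and hence is a ball. Therefore $m_0$
is a longitude of $X_2$, and $E(L)\cong X_1$. \qed

Let $S^3=V_1\cup_HV_2$ be a genus one Heegaard splitting. We denote an oriented
curve on $H$ by the pair $(a,b)$ of its winding numbers in $V_1$ and $V_2$, with
signs chosen so that its surface slope is $ab$.

\begin{defn} {\rm
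A theta curve is {\it toral\/} if it lies on a Heegaard torus $H$ and its
complement in $H$ is a disk.}
\end{defn}

Suppose $K\subset H$, and $\beta\subset H$ is an arc joining the two sides of
$K$. Extend $\beta$ slightly at both ends, and let $D$ be the product of the
extended arc with a short interval normal to $H$. With $c=\bdd D$, the resulting
$\Theta$ is toral. Its cycles $\ell_1,\ell_2$ other than $L$ can be oriented so
that
$$K=\ell_1+\ell_2,\qquad L=\ell_2-\ell_1\qquad\mbox{in } H_1(H).$$
Every toral pair $(\Theta,\tau)$ arises in this way, by band surgery along $\tau$
in $H$. Taking the arcs $u_i$ on $H$ shows that the framing of the surface slope
of $K$ is the surface slope of $L$.

For $K(p,q)$, the classes $\ell_1,\ell_2$ form the unique basis with sum $(p,q)$
and positive first coordinates. We will need the following cases, where $k\geq1$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
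K&\ell_1&\ell_2&L\\ \hline
K(3,3k+1)&(1,k)&(2,2k+1)&(1,k+1)\\
K(3,3k+2)&(1,k+1)&(2,2k+1)&(1,k)\\
K(2k+1,2k+3)&(k,k+1)&(k+1,k+2)&(1,1)
\end{array}
\end{equation}

\begin{lemma}
Let $\Theta$ be toral, and let $x_i$ generate $\pi_1V_i$.

(1) $X$ is a handlebody with $\pi_1X=\langle x_1,x_2\rangle$. If $(a,b)$ is a
cycle of $\Theta$, then the meridian of the remaining edge is $x_1^ax_2^{-b}$, up
to conjugacy and inversion.

(2) If $K$ is hyperbolic then no cycle of $\Theta$ has a zero coordinate.

(3) If some cycle of $\Theta$ is a nontrivial knot then $K$ is hyperbolic.
\end{lemma}

\proof (1) $X$ is the boundary connected sum of $V_1$ and $V_2$ along the disk
$H\cap X$. The meridian of an edge is the union of an arc on $\bdd V_1$ and an
arc on $\bdd V_2$. Each closes up in this disk to a curve which meets $\Theta$
only once, in that edge, and so is parallel to the opposite cycle.

(2) Such a cycle bounds a meridian disk of $V_1$ or $V_2$, contrary to Lemma 2.1.

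(3) $M$ is irreducible because $K$ has nonzero winding number. Let $T$ be an
incompressible torus in $M$ meeting $P$ minimally. Since $X$ is a handlebody, $P$
cuts $T$ into incompressible annuli. Their boundary curves are parallel to the
$m_i$, and by homology the two ends of one annulus are parallel to the same
$m_i$. So each annulus cuts off a solid torus from $X$. As $m_i$ is primitive in
$H_1(X)$, the annulus is boundary parallel, and by minimality it is parallel to
$U_i$. Hence $T$ is peripheral. If $M$ were Seifert fibered then $P$ would be
horizontal, so $X=P\times I$ and every $X[m_i]$ would be a solid torus. Therefore
$M$ is hyperbolic by Thurston's theorem. \qed

The next calculation is of the kind used by Dean [De] for twisted torus knots.

\begin{lemma}
Let $\Theta$ be toral, with $L=(1,n)$ and $K=(p,q)$, where $|p|\geq2$.

(1) If $|n|=1$ then $V(pq)$ is Seifert fibered over a disk, with two fibers of
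indices $|p|$ and $|q|$ and no other singular fiber.

(2) If $|n|\geq2$ then $V(pq)$ contains an essential torus, which separates a
cable space from a manifold with group $\langle w,x\mid w^2x^n\rangle$.
\end{lemma}

\proof The circle $c$ meets $V_i$ in a trivial arc, so $H_i=V_i\cap V$ is a
handlebody of genus 2. Since $pq$ is the surface slope, $V(pq)$ is the union of
$M_1=H_1[K]$ and $M_2=H_2[K]$ along an annulus, whose core is a meridian $y$ of
$c$. Let $x,y$ be the basis of $\pi_1H_i$ dual to a meridian disk of $V_i$
missing $D$ and the disk $D\cap H_i$. If $a,b$ are the winding numbers of
$\ell_1,\ell_2$ in $V_i$, then $K$ represents $x^ayx^by$. Putting $w=x^ay$ we get
$$\pi_1M_i=\langle w,x\mid w^2x^{b-a}\rangle,\qquad y=x^{-a}w.$$
If $b-a=\pm1$ then $M_i$ is a solid torus and $y=w^{\pm(a+b)}$. This proves (1).
If $|n|\geq 2$ then $\pi_1M_2$ is noncyclic with nontrivial center, so $\bdd M_2$
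is incompressible in $M_2$. Also $y\neq1$, so the union of $M_1$ with a collar of
$\bdd M_2$ is a cable space of order $|p|$. This proves (2). \qed

\begin{prop}
The knots in (\ref{table}) are hyperbolic, and $K(3,3k+2)$ is equivalent to
$K(3,3k+1)$. Surgery of slope $p(p+2)$ on $K(p,p+2)$ is small Seifert fibered
with indices $p$ and $p+2$. The slopes $9k+2$ and $9k+3$ of $K(3,3k+1)$ are
exceptional, with framings $k$ and $k+1$. They are toroidal except for the slope
$11$ of $K(3,4)$.
\end{prop}

\proof The braid $(\sigma_1\sigma_2)^3$ is central, and
$(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$ is conjugate by $\sigma_1$ to
$\sigma_1^2(\sigma_1\sigma_2)$. Conjugation by $\sigma_1$ preserves $c$. Hence
$K(3,3k+2)$ is obtained from $K(3,3k+1)$ by one full twist along $D$, which adds
4 to slopes. Its surface slope $9k+6$ thus corresponds to the slope $9k+2$ of
$K(3,3k+1)$. The rest follows from Lemmas 2.4(3) and 2.5. \qed

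\section{Faces of index zero}

In this section and the next, $K$ is hyperbolic of winding number 2, and $\Sigma$
is compressible in $X$. Thus Lemmas 2.1 and 2.2 apply.

Let $r$ be an exceptional slope, at distance $\Delta$ from the meridian. If
$V(r)$ is toroidal, let $\hat F$ be an essential torus in it. Otherwise $V(r)$ is
small Seifert fibered. Miyazaki and Motegi [MM] proved that a Seifert fibered
surgery on a hyperbolic knot in a solid torus is integral, so in this case
$\Delta=1$. We then let $\hat F$ be an essential annulus whose boundary is not
parallel to $\bdd D$. To see that one exists, suppose that $\bdd D$ is a fiber.
Filling $V(r)$ along $\bdd D$ gives a connected sum of two lens spaces, whose
orders are the indices of the singular fibers. Its first homology is
$\langle\mu,l\mid r\mu+2l,\ 2\mu\rangle$, of order 4. So $V(r)$ is the twisted
$I$-bundle over the Klein bottle, and its other Seifert fibration provides the
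annulus.

Isotope $\hat F$ to meet the surgery solid torus in a minimal number $d$ of
meridian disks. Then $d>0$, and $F=\hat F\cap M$ is incompressible and
$\bdd$-incompressible. We may assume that $\bdd F$ meets $\bdd P$ minimally and
that all components of $F\cap P$ are essential in both surfaces.

Each of the two inner boundary circles of $P$ contains $d\Delta$ endpoints of
arcs. No arc has both ends on the same inner circle, for then that circle would
also receive all the arcs from the other one. An arc joining the two inner
circles will be called an {\it inner arc}. The inner arcs are parallel to
$\beta$. Circles of $F\cap P$ are parallel to $\bdd D$, and occur only when $\hat
F$ is a torus.

A {\it face\/} is a component of $F$ cut along $P$. As in [Wu1, Section 3], the
{\it index\/} of a face $G$ relative to $U_0$ is
$$i(G)=\chi(G)-\tfrac12|G\cap U_0|.$$
If $b=|\bdd\hat F\cap\bdd D|$, then $F\cap P$ has $d\Delta+b/2$ arcs and $F\cap
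U_0$ has $b$ arcs. Since $\chi(F)=-d$, we have
\begin{equation}\label{index}
\sum_G i(G)=d(\Delta-1).
\end{equation}

When $\Delta=1$, the $d$ meridian disks and the arcs of $F\cap P$ form a graph on
$\hat F$ in which each vertex has valence 2. A component of this graph which runs
from $\bdd\hat F$ to $\bdd\hat F$ is a {\it chain}.

\begin{lemma}
$\Delta=1$, each chain has at most two vertices, and each face is an annulus
disjoint from $U_0$ or a disk meeting $U_0$ in two arcs.
\end{lemma}

\proof Chains occur only if $\hat F$ is an annulus, and then $\Delta=1$. Number
the vertices modulo $d$ in their order on $\bdd N(K)$. As $K$ has winding number
2, the numbers run in the same sense around the two inner circles of $P$. So
there is a constant $h$ such that every inner arc joins some vertex $j$ to the
vertex $h-j$. If both edges at $j$ are inner arcs, they form a closed component
of the graph. Hence a chain contains at most one inner arc, and at most two
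vertices.

A face $G$ of positive index is a disk meeting $U_0$ at most once. If it meets
$U_0$ once, then the rest of $\bdd G$ follows one chain and so crosses $m_1\cup
m_2$ at most twice. By parity it crosses once, contrary to Lemma 2.1. If $G$
misses $U_0$ then, since $m_0\neq0$ in $H_1(X)$, its boundary consists of inner
arcs and arcs in $U_1\cup U_2$. It therefore runs monotonically along $L$. As it
bounds a disk in $E(L)$, it runs along $L$ just once, again contrary to Lemma
2.1. Now (\ref{index}) shows that $\Delta=1$ and all faces have index zero. \qed

Let $n$ be the framing of $r$.

\begin{lemma}
Suppose $\beta$ is disjoint from $F$. Let $\Lambda$ be a family of curves of the
same slope on $\bdd E(L)$, which run monotonically along $L$, miss $\beta_\pm$,
and meet $U_1\cup U_2$ in the same arcs as $\bdd F$. Then this slope is $n$.
\end{lemma}

\proof Choose $u_1\cup u_2$ of slope $r$ on $\bdd N(K)$. With all curves oriented
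along $K$, its algebraic intersection number with $\bdd F$ is zero. Orienting all
arcs along $L$ instead reverses both families of arcs in one $U_i$, and this
changes no intersection sign. So $\Lambda$, oriented along $L$, has intersection
number zero with the longitude of slope $n$. \qed

From now on a {\it longitude\/} is a curve on $\Sigma$ which crosses each of
$m_1,m_2$ exactly once.

\begin{prop}
Every exceptional slope $r$ is of one of the following types.

Type I. $V(r)$ is toroidal, $|n|\geq2$, and some longitude $\lambda$ of slope $n$
is disjoint from a disk in $X$ which crosses $m_0$ once.

Type II. $V(r)$ is toroidal, $n=0$, and some longitude $\lambda$ cobounds an
annulus in $X$ with $m_0$.

Type III. $V(r)$ is small Seifert fibered, and $n=\pm1$. If $n=1$ then
$(\Theta,\tau)$ is the pair associated with $K(2k+1,2k+3)$ for some $k\geq1$. If
$n=-1$ it is the mirror image of such a pair.
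\end{prop}

\proof Assume first that $\hat F$ is a torus. All faces are annuli. By Lemma 3.2
each of their boundary curves is a longitude of slope $n$ or is parallel to
$m_0$. If some face has one curve of each kind, then it extends to a disk in
$E(L)$, so $n=0$ and $r$ is of type II. Otherwise, as $F$ is connected, all the
boundary curves are longitudes. The faces are incompressible by Lemma 2.1. They
are not all boundary parallel, for an outermost parallelism would contain a
$\bdd$-compressing disk of $F$ meeting $\bdd X$ in an arc of $m_1$.

Let $G$ be a face which is not boundary parallel, and let $\lambda$ be its core.
It cuts $E(L)$ into $W$ and $W'$, with $\tau\subset W'$. It also cuts $X$ into
$W$ and $X'=W'\cap X$, which are handlebodies because $G$ is incompressible. So
$W$ is a solid torus, and $\lambda$ winds at least twice along it. Since
$\lambda$ is a trivial knot with surface slope $n$, the solid torus $W$ is
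unknotted, the winding number is $|n|$, and $W'$ is a solid torus along which
$\lambda$ winds once. The annulus $G$ is $\bdd$-compressible in the handlebody
$X$ but not in $W$, so $X'[\lambda]$ is a solid torus. Also $X'[m_0]=W'$ is a
solid torus and $X'[\lambda\cup m_0]$ is a ball.

Gordon [Go] proved that if attaching 2-handles along each subset of a set of
disjoint curves on a handlebody gives a handlebody, then the curves have a system
of dual disks. Hence some disk in $X'$ crosses $m_0$ once and misses $G$.
Replacing $\lambda$ by a component of $\bdd G$, we see that $r$ is of type I.

Now assume that $\hat F$ is an annulus. The faces on both sides of a chain meet
$U_0$, so each is a disk lying between two chains. As $\hat F$ is connected, all
faces are of this kind. The numbers of vertices on the two chains of a face have
the same parity. A chain with no vertex is an arc separating the inner circles of
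$P$, and cannot coexist with an inner arc. Since $d>0$, either every chain has
one vertex or every chain has two. For a face $G$, join the two arcs of $G\cap
U_0$ by a band which runs across the 2-handle $N(\tau)$ and contains $\tau$. This
gives a surface $G^+$ in $E(L)$ on which $\tau$ is a nonseparating arc.

If the chains have one vertex, each arc of $\bdd G-U_0$ runs from $P_+$ to $P_-$,
and $G^+$ is a M\"obius band. Its boundary crosses $m_1\cup m_2$ twice. It cannot
miss one of these curves, since $S^3$ contains no projective plane. So the
trivial knot $L$ bounds a M\"obius band with $\tau$ as a spanning arc. Pushing
$\Theta$ to the boundary of a neighborhood of this band makes it toral, with
cycles $(2,\pm1)$, $(1,\pm1)$ and $(1,0)$. This contradicts Lemma 2.4(2).

Thus the chains have two vertices, and each $G^+$ is an annulus whose boundary
curves run once along $L$. The boundaries of two of these annuli meet only at the
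two ends of $\tau$, whereas different slopes would force four intersections. So
they all have the same slope, which is $n$ by Lemma 3.2. Extend one $G^+$
radially to $L$. We get a torus $H\supset\Theta$ on which $L$ has surface slope
$n$, and $H-\Theta$ is a disk. The handlebody $X$ is the boundary connected sum
of the two sides of $H$, so $\Theta$ is toral and $r$ is the surface slope.

Since $L$ is trivial, we may take $L=(1,n)$. By Lemma 2.4(2), $n\neq0$ and the
first coordinates $a,a+1$ of $\ell_1,\ell_2$ are nonzero. So $|2a+1|\geq3$, and
Lemma 2.5(2) gives $n=\pm1$. After a reflection let $n=1$. Up to order, signs and
interchange of $V_1,V_2$, the other two cycles are then $(k,k+1)$ and
$(k+1,k+2)$, with $k\geq1$ by Lemma 2.4(2). Hence $r$ is of type III. \qed

\section{Meridians in the free group}

Orient $m_0$, and orient $m_1,m_2$ so that they represent the same generator of
$\pi_1E(L)=\Z$. A basis $t,z$ of $\pi_1X$ is {\it adapted\/} if $z$ is
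represented by $m_0$ and $t$ maps to that generator. By Nielsen's description of
the bases of a free group of rank two, any two adapted bases differ by an inner
automorphism and a substitution $t\mapsto tz^j$.

Write $m_i$, $i=1,2$, as a reduced cyclic word in an adapted basis. Its {\it
$t$-letters\/} are the occurrences of $t$ and $t^{-1}$; their exponents add up to
1. The {\it gap\/} between two successive $t$-letters is the exponent of the
power of $z$ between them. A {\it run\/} is a maximal sequence of successive
$t$-letters of the same sign. The nonzero gaps divide the runs into {\it
syllables}.

The substitution $t\mapsto tz^j$ adds $j$ to each gap between two positive
letters, subtracts $j$ from each gap between two negative letters, and fixes the
other gaps. The latter are nonzero, so no $t$-letter is cancelled. In particular,
the runs do not depend on the adapted basis.

\begin{lemma}
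Suppose $r$ is of type I. Then there is an adapted basis in which $\lambda=t^n$
and
$$m_i=t^{e_i}z^{\pm1}t^{\pm n}z^{\pm1}\cdots t^{\pm n}z^{\pm1},
\qquad e_i\equiv1 \pmod n.$$
The number $p_i$ of letters $z^{\pm1}$ in this word is positive, and $p_1+p_2$ is
odd. If $\{p_1,p_2\}=\{1,2\}$, then $\Theta$ is toral, with $L=(1,n)$ and other
cycles $(1,n+\epsilon)$ and $(2,2n+\epsilon)$ for some $\epsilon=\pm1$.
\end{lemma}

\proof Let $E_1$ be a disk crossing $m_0$ once and missing $\lambda$. It is a
parallelism from $\tau$ to an arc $\gamma$ on the torus $T=\bdd E(L)$. Choose a
meridian disk $E_0$ of $E(L)$ disjoint from $E_1\cup\tau$ and meeting $\lambda$
in $|n|$ points. Let $t,z$ be dual to $E_0,E_1$. Then $\lambda=t^n$.

The annulus $R=T-\Int N(\lambda)$ meets $\bdd E_0$ in $|n|$ parallel copies of a
spanning arc $\alpha$ disjoint from $\gamma$. View $R$ as a pillowcase whose four
corners are the components of $\bdd R$ and the endpoints of $\gamma$. Then
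$\alpha$ and $\gamma$ are opposite edges. The arcs $m_i\cap R$ join the same
corners as $\alpha$. Straighten them, moving any twisting near $\bdd R$ into
$N(\lambda)$. Each is then parallel to $\alpha$, or crosses $\gamma$ and $\alpha$
alternately, beginning and ending with $\gamma$. This gives the stated word, with
$t^{e_i}$ read in $N(\lambda)$ and $p_i=|m_i\cap\gamma|$. The congruence holds
because the exponent sum of $t$ is 1. Since $m_1\cup m_2$ separates the endpoints
of $\gamma$, the sum $p_1+p_2$ is odd. If $p_1=0$, say, then $m_1\cap R$ is
parallel to $\alpha$, so $m_2\cap R$ misses $\alpha$ and $p_2=1$. The disk $E_1$
would then contradict Lemma 2.1.

Suppose $p_1=1$ and $p_2=2$. If the two crossings with $m_2$ were successive on
$\gamma$, the subarc between them would enclose an endpoint of $\gamma$ and force
a third crossing with $m_2$. So $\gamma$ crosses $m_2,m_1,m_2$ in this order, and
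is a monotone spiral in $R$. Its endpoints can therefore be joined to opposite
components of $\bdd R$ by meridional arcs missing the rest of $\gamma$. Let $V_1$
be the radial sector of $N(L)$ over $R$. Push $\tau$ onto $\gamma$ and slide its
radial ends along these two arcs. Now $\Theta$ lies on the unknotted torus $\bdd
V_1$, and $\tau$ joins the two sides of $L=(1,n)$. The other two cycles wind once
and twice along $V_1$, which gives the last assertion. \qed

Since $|n|\geq2$ we have $e_i\neq0$. Thus the word in Lemma 4.1 is reduced and
has $p_i$ syllables, of which at most one has length different from $|n|$.

\begin{lemma}
If $r$ is of type II, then each of $m_1,m_2$ has at most one pair of successive
$t$-letters of the same sign.
\end{lemma}

\proof The annulus between $\lambda$ and $m_0$ is incompressible, hence
$\bdd$-compressible in $X$. A $\bdd$-compression gives a disk $E_0$ disjoint from
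$\lambda\cup m_0$, whose boundary is parallel to $\lambda$ on $\bdd E(L)$.
Cutting $X$ along $E_0$ gives a solid torus whose group is generated by $m_0$. So
there is an adapted basis in which the $t$-letters record the crossings with
$\bdd E_0$. An arc of $m_i-\bdd E_0$ which misses $\lambda$ has both ends on the
same side of $\bdd E_0$, and only one arc meets $\lambda$. Hence the signs
alternate except at one place. Free reduction preserves this property. \qed

\begin{lemma}
If $r$ is of type III, with parameter $k$, then one of $m_1,m_2$ has exactly two
runs, of lengths $k$ and $k+1$. In any adapted basis, one of these runs consists
entirely of syllables of length 1.
\end{lemma}

\proof Up to orientations, Lemma 2.4(1) lets us take $z=x_1x_2^{-1}$ and $t=x_2$.
The meridian of the edge opposite to $(k+1,k+2)$ is then
$$x_1^{k+1}x_2^{-k-2}=(zt)^kz\,t^{-k-1}.$$
After a change of adapted basis, the gaps inside the first run all equal $1+j$,
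and those inside the second all equal $-j$. These numbers are not both zero. \qed

\section{Knots with several exceptional surgeries}

We keep the hypotheses of Section 3 until the proof of Theorem 1.1.

\begin{lemma}
Suppose there are slopes of type I with distinct framings $n$ and $n'$. Then for
both slopes $\{p_1,p_2\}=\{1,2\}$ in Lemma 4.1, and $|n-n'|=1$.
\end{lemma}

\proof Let the two bases given by Lemma 4.1 differ by $t\mapsto tz^j$. Choose
$m_i$ with $p_i\geq2$ in the first basis, and let $N\geq3$ be its number of
$t$-letters. Let $p$ and $p'$ be the numbers of its nonzero gaps in the two
bases. All syllables but one have length at least 2, so $p,p'\leq(N+1)/2$. At
least two gaps lie between letters of opposite signs, and these are nonzero in
both bases. If $j\neq0$ then every other gap is nonzero in at least one basis,
giving $p+p'\geq N+2$. Hence $j=0$, and we may use one basis for both slopes.

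Next we rule out $n'=-n$. Let $\lambda,\lambda'$ be the two longitudes. An arc
joining two given boundary components of a pair of pants is unique up to isotopy,
so $\lambda'$ is obtained from $\lambda$ by Dehn twists along $m_1$ and $m_2$.
Thus in $\pi_1X$ we have
$$\lambda'=\mu_1^a\mu_2^b\lambda,\qquad a+b=n'-n,$$
where $\mu_i$ is conjugate to $m_i$. Suppose $n'=-n$. Then $\lambda$ and
$\lambda'$ both die in the quotient $\langle t,z\mid t^n\rangle=\Z_{|n|}*\Z$, so
there $\mu_1^a=\mu_2^{-b}$. By Lemma 4.1 the image of $\mu_i$ is conjugate to
$tz^{c_i}$, where $c_i$ is the exponent sum of $z$ in $m_i$. We have
$|c_1-c_2|=1$ because $m_1-m_2=\pm m_0$ in $H_1(X)$.

If $c_1c_2\neq0$, comparison of normal forms gives $a=b=0$, which is false. So we
may assume $c_1=0$. The images of $\mu_1$ and $\mu_2$ then have finite and
infinite order respectively, whence $b=0$. Now $\mu_1^{-2n}=\lambda'\lambda^{-1}$
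is a product of two $n$-th powers in the free group $\pi_1X$. By the theorem of
Lyndon and Sch\"utzenberger [LS], a solution of $u^l=v^mw^s$ in a free group with
$l,m,s\geq2$ generates a cyclic group. Hence $\mu_1$ is a power of $t$,
contradicting $p_1>0$.

Therefore $|n|\neq|n'|$. Among the $p_i$ syllables of $m_i$, at least $p_i-1$
have length $|n|$ and at least $p_i-1$ have length $|n'|$. So $p_i\leq2$, and by
parity $\{p_1,p_2\}=\{1,2\}$. By Lemma 4.1 the only knotted cycle of $\Theta$ is
both a $(2,2n+\epsilon)$ and a $(2,2n'+\epsilon')$ torus knot. Thus
$2n+\epsilon=2n'+\epsilon'$, and $|n-n'|=1$. \qed

\begin{lemma}
If $K$ has exceptional slopes of two different types, then it is equivalent to
$K(3,4)$.
\end{lemma}

\proof Suppose one slope is of type III, with parameter $k$. By Lemma 4.3 some
$m_i$ has a run of length $k+1$, and it has at least $k$ syllables of length 1 in
every adapted basis. So $k=1$, by Lemma 4.1 if the other slope is of type I and
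by Lemma 4.2 if it is of type II. Then $K$ is equivalent to $K(3,5)$, and hence
to $K(3,4)$.

Suppose the types are I and II. After a reflection, the framing of the first
slope is $n\geq2$. Comparing Lemmas 4.1 and 4.2, we find that $n=2$ and
$\{p_1,p_2\}=\{1,2\}$, and that neither $m_i$ has more than three $t$-letters. So
$\Theta$ is toral, with $L=(1,2)$ and a cycle $(2,4+\epsilon)$. With
$z=x_1x_2^{-2}$ and $t=x_2$, the meridian of the edge opposite to this cycle is
$zt^2zt^{-2-\epsilon}$. Hence $\epsilon=-1$, and by (\ref{table}) $K$ is
equivalent to $K(3,4)$. \qed

\noindent {\bf Proof of Theorem 1.1.} Suppose $K$ has a small Seifert fibered
surgery, or more than one exceptional surgery. By [Wu2, Theorem 3.8] the frontier
of $N(D\cup K)$ compresses away from $K$. If the winding number were 0, this
frontier would be a pair of once punctured tori, and compressing one of them
would give a meridian disk of $V$ missing $K$. So the winding number is 2, and
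the results of Sections 3--5 apply.

A small Seifert fibered slope is of type III, so if there is one then $K$ is
equivalent to some $K(p,p+2)$. There is at most one slope of type III, since the
knotted cycles of $\Theta$ are positive torus knots when $n=1$ and negative torus
knots when $n=-1$. Together with Proposition 2.6 this proves (1).

There is at most one slope of type II, and by Lemma 5.1 there are at most two of
type I. Suppose $K$ has two exceptional slopes. If their types differ, then $K$
is equivalent to $K(3,4)$ by Lemma 5.2. Otherwise both are of type I, and after a
reflection one of them has framing $n\geq2$. By Lemmas 5.1 and 4.1 and
(\ref{table}), $K$ is equivalent to $K(3,3n+2)$ or $K(3,3n-2)$. Hence it is
equivalent to $K(3,3k+1)$, with $k=n$ or $k=n-1$.

Conversely, Proposition 2.6 gives two exceptional slopes on $K(3,3k+1)$. For
$k\geq2$ they are toroidal with nonzero framing, so they are of type I. By Lemma
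2.4(1) one of the meridians is $zt^kzt^{-k-1}$ up to orientations, so Lemma 4.2
excludes a slope of type II. A slope of type III is excluded because the only
knotted cycle, $(2,2k+1)$, is not a $(j,j+1)$ torus knot or its mirror image. So
$9k+2$ and $9k+3$ are the only exceptional slopes. By Lemma 2.5(2) the resulting
manifolds determine $k$, so these knots are pairwise inequivalent.

Finally, on $K(3,4)$ the slope 12 is of type I with framing 2, and the slope 11
is of type III with framing 1. By the last step in the proof of Lemma 5.1, a
second slope of type I would have framing $n'$ with $2n'\pm1=3$, $n'\neq2$ and
$|n'|\geq2$, which is impossible. The only other candidate is the slope 10, which
has framing 0. We have now shown that, apart from the Whitehead knot, only
$K(3,4)$ can have three exceptional slopes. Since $K^1(-1/2,1/3)$ has three [Wu2,
Proposition 2.2], it is equivalent to $K(3,4)$, and 10 is exceptional. \qed

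\noindent {\bf Proof of Corollary 1.2.} Fix disjoint cusp neighborhoods in the
exterior $M$ of $K\cup c$, and use $M$ to identify the slopes of $K_j$ with those
of $K$. For large $|j|$ the slope $-1/j$ on $c$ has length greater than 6. By the
6-theorem [Ag, La] and geometrization, the exceptional slopes of $K_j$ then lie
in the finite set of slopes of length at most 6. If $V(r)$ is hyperbolic, then by
Thurston's Dehn surgery theorem $r$ is exceptional for only finitely many $K_j$.
Hence $K$ has two exceptional slopes in $V$. It is therefore equivalent to the
Whitehead knot or, by Theorem 1.1, to some $K(3,3k+1)$. A homeomorphism of $V$
only renumbers the family $K_j$ or replaces it by its mirror image. \qed

\end{document}
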